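\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\B{\mathbb B}
\def\S{\mathbb S}
\def\CP{\mathbb{CP}}
\def\mM{\mathcal M}
\def\mN{\mathcal N}
\def\mC{\mathcal C}
\def\mT{\mathcal T}
\def\Ext{{\rm Ext}_{p,q}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{The sharp integrability exponent in the extension problem for Sobolev maps between manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mM$ and $\mN$ be compact manifolds and let $p<m=\dim\mM$. Bethuel showed that an infinite homotopy group of $\mN$ of low order prevents some maps in $W^{1-1/p,p}(\partial\mM,\mN)$ from having an extension in $W^{1,p}(\mM,\mN)$. We determine how much integrability is lost. The threshold is $q_*=m(p-1)/(m-1)$: the obstruction persists in $W^{1,q}$ for $q>q_*$, whereas, if $p$ is not an integer, $q\le q_*$ and $q<\lfloor p\rfloor$, every boundary map into every compact target has a $W^{1,q}$ extension near the boundary. For integer $p$ and finite fundamental group the threshold is the same, but a logarithmic obstruction may appear at the endpoint. We also give a necessary and sufficient condition for the extension property for all $q\le p$ and all $\mM$ and $\mN$.
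\end{abstract}

\section{Introduction}

\subsection{Extensions with a loss of integrability}

Let $\mM$ be a compact Riemannian manifold of dimension $m$ with nonempty smooth boundary, and let $\mN\subset\R^\nu$ be a compact connected manifold without boundary. Traces of maps in $W^{1,p}(\mM,\mN)$ lie in the space $W^{1-1/p,p}(\partial\mM,\mN)$ of maps $u:\partial\mM\to\mN$ such that
\[
E(u)=\int_{\partial\mM}\int_{\partial\mM}\frac{|u(x)-u(y)|^p}{|x-y|^{m+p-2}}\,dx\,dy<\infty .
\]
We assume throughout that $p<m$. Hardt and Lin \cite{HL} proved that every such map is a trace if $\pi_1(\mN),\dots,\pi_{\lfloor p\rfloor-1}(\mN)$ are trivial. The last of these groups has to be trivial \cite{HL,BD}. Bethuel \cite{Be} found an obstruction of an analytical nature, which forces the other groups to be finite; see Mironescu and Van Schaftingen \cite{MV} for this formulation. Van Schaftingen \cite{VS} then proved that there is no further local obstruction, and characterized the pairs $(\mM,\mN)$ for which the trace operator is onto.

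For most of the usual targets, spheres included, the answer is thus negative as soon as $p$ is large, and one may ask what integrability an extension can have. Let $\mC=\partial\mM\times(0,1]$ be a collar of the boundary. We say that $\Ext(\mC,\mN)$ holds if every map in $W^{1-1/p,p}(\partial\mM,\mN)$ is the trace on $\partial\mM\times\{0\}$ of a map in $W^{1,q}(\mC,\mN)$, and we define $\Ext(\mM,\mN)$ similarly. Our question is:

\smallskip
\emph{$(\mathcal Q)_{p,q}$ For which $q\le p$ do $\Ext(\mC,\mN)$ and $\Ext(\mM,\mN)$ hold?}
\smallskip

\noindent Both hold for $q<2$ by \cite{HL}, so we assume that $2\le q\le p<m$.

The results quoted above concern $q=p$. Through the inclusion $W^{1-1/p,p}\subset W^{1-1/q,q}$ they give extensions of $\S^n$-valued maps for $q<n+1$, however large $p$ is. A quantitative description of individual traces is given in \cite{MaV}, and extensions with weak-type bounds are constructed for $p=m$ in \cite{PV,BV}. We are not aware of an earlier determination of the best exponent $q$.

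\subsection{Statement of the result in the case $q<\lfloor p\rfloor$}

We set
\[
j=\lfloor q\rfloor,\qquad q_*=\frac{m(p-1)}{m-1},\qquad\text{so that } p-1<q_*<p.
\]
When $q<\lfloor p\rfloor$, topological singularities of the boundary map are harmless, and only analytical obstructions remain. Our main result is the following.

\begin{theorem}\label{main}
Assume that $2\le q<\lfloor p\rfloor$ and $p<m$. If $\pi_1(\mN),\dots,\pi_{j-1}(\mN)$ are finite, then $\Ext(\mC,\mN)$ holds. Assume now that one of these groups is infinite.

i) If $p$ is not an integer, then $\Ext(\mC,\mN)$ holds if and only if $q\le q_*$.

ii) If $p$ is an integer and $\pi_1(\mN)$ is finite, then $\Ext(\mC,\mN)$ holds for $q<q_*$ and fails for $q>q_*$.

iii) In case ii), both answers occur at $q=q_*$ among simply connected targets. The property holds for spheres. It fails for $p=9$ when $\mN$ is the connected sum of $29$ copies of $\CP^4$.
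\end{theorem}

\subsection{The general case}

We introduce the exponents
\[
r=p-1,\qquad \gamma=\frac{m-q}{m-p},\qquad \beta=\frac{\gamma r}{q},
\]
and observe that $\beta-1$ has the sign of $q_*-q$. Consider the following property of $\mN$, which involves only maps defined on the ball of dimension $j$.

\smallskip
\noindent$({\rm Fill})$ \emph{There is a constant $C$ such that, for every $v\in W^{1,r}(\B^j,\mN)$ whose trace $g$ is Lipschitz, some $w\in W^{1,q}(\B^j,\mN)$ has trace $g$ and satisfies}
\[
\|\nabla w\|_{L^q}\le C\big(1+\Lip g+\|\nabla v\|_{L^r}\big)^\beta .
\]

\begin{theorem}\label{general}
Assume that $2\le q\le p<m$.

i) If $q>q_*$, then $\Ext(\mC,\mN)$ holds if and only if $\pi_1(\mN),\dots,\pi_{j-1}(\mN)$ are finite and, in case $j>p-1$, the group $\pi_{j-1}(\mN)$ is trivial.

ii) If $q\le q_*$, then $\Ext(\mC,\mN)$ holds if and only if $({\rm Fill})$ does. This is so for every $\mN$ when $j<p-1$, and when $q=p-1$.

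Whenever $\Ext(\mC,\mN)$ holds, the extension $U$ of $u$ may be chosen so that
\begin{equation}\label{estimate}
\int_{\mC}|\nabla U|^q\le C\big(E(u)^{q/p}+E(u)^\gamma\big).
\end{equation}
\end{theorem}

At $q=q_*$, the exponent $\gamma$ is the isoperimetric exponent $m/(m-1)$.

In the cases of ii) which are not decided by the two theorems, we do not reduce $({\rm Fill})$ to a condition on homotopy groups. When $j>p-1$, for instance, the map $g(x/|x|)$ is admissible for every $g$, and $({\rm Fill})$ says that all $L$-Lipschitz maps $\S^{j-1}\to\mN$ have fillings of norm $O(L^\beta)$. This is a problem in quantitative homotopy theory. Its answer is known for many targets, by the following theorem of Berdnikov and Manin \cite[Theorems A and B]{BMa}.

\smallskip
\noindent$({\rm S})$ \emph{Let $Y$ be a simply connected compact symmetric space, or a finite wedge of such spaces. Every nullhomotopic $L$-Lipschitz map $\S^{i-1}\to Y$ has a $C(i,Y)(L+1)$-Lipschitz extension to $\B^i$.}
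\smallskip

\noindent The same is true for $\S^1$, by lifting. This gives the complete answer for spheres.

\begin{corollary}\label{spheres}
Let $n\ge1$ and $n+1\le q\le p<m$. Then $\Ext(\mC,\S^n)$ holds if and only if $q\le q_*$ and, in case $q\ge\lfloor p\rfloor$, the group $\pi_{\lfloor p\rfloor-1}(\S^n)$ is trivial.
\end{corollary}

Passing from the collar to $\mM$ is a matter of topology, as in \cite{W,VS}. Fix a smooth triangulation of $\mM$ and denote skeleta by superscripts.

\begin{theorem}\label{global}
Assume that $2\le q\le p<m$. Then $\Ext(\mM,\mN)$ holds if and only if $\Ext(\mC,\mN)$ holds and, for every continuous $f:(\partial\mM)^{\lfloor p\rfloor-1}\to\mN$, the restriction of $f$ to $(\partial\mM)^{j-1}$ has a continuous extension $\mM^j\to\mN$.
\end{theorem}

For $q=p$, Theorems \ref{general} and \ref{global} are Theorems $1.1'$ and $1.1''$ of \cite{VS}. \emph{From now on we assume that $q<p$.}

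\subsection{On the proofs}

\subsubsection{The origin of the threshold}

In Bethuel's example, a map oscillating $k$ times across a ball of radius $\rho$ has trace energy at most of order $\rho^{m-p}k^{p-1}$. Its extensions have $q$-energy at least of order $\rho^{m-q}k^q$. If the first quantity equals $1$, the second equals $k^{(1-\beta)q}$, which is unbounded precisely when $q>q_*$. His gluing argument leads in this way to the necessary conditions.

\begin{proposition}\label{necessary}
If $\Ext(\mC,\mN)$ holds, then so does $({\rm Fill})$. If moreover $q>q_*$, then $\pi_1(\mN),\dots,\pi_{j-1}(\mN)$ are finite.
\end{proposition}

The main task is to show that no boundary map behaves worse than this example.

\subsubsection{A first map on a skeleton}

We write points of $\mC$ as $z=(x,t)$. We fix a Whitney triangulation $\mT$ of $\mC$ which induces the given triangulation on $\partial\mM\times\{1\}$. Thus $t$ is comparable on each simplex $\sigma$ to $t_\sigma=\max_\sigma t$, and $\sigma$ is uniformly bi-Lipschitz to a regular simplex of side $t_\sigma$. A norm on $\sigma$ is called \emph{normalized} if it is computed on the regular simplex of side $1$. Let $V\in W^{1,p}(\mC,\R^\nu)$ be the usual linear extension of $u$, in which $V(x,t)$ is a smoothly weighted average of $u$ over $B(x,t)$. Set
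\[
\Theta(k)=k^q\ \text{ for }0\le k\le1,\qquad \Theta(k)=k^{\beta q}\ \text{ for }k\ge1 .
\]

\begin{proposition}\label{skeleton}
Let $u\in W^{1-1/p,p}(\partial\mM,\mN)$. There are a map $F:\mT^{\lfloor r\rfloor}\to\mN$, Lipschitz on each simplex, and numbers $(k_\sigma)_{\sigma\in\mT}$, nondecreasing under inclusion, such that
\begin{equation}\label{sum}
\sum_{\sigma\in\mT}t_\sigma^{m-q}\,\Theta(k_\sigma)\le C\big(E(u)^{q/p}+E(u)^\gamma\big)
\end{equation}
and such that the following hold, with normalized norms.

a) $\|\nabla F\|_{L^r(\sigma)}\le k_\sigma$ if $\dim\sigma\le r$.

b) $|F(e)-V(z)|\le k_\sigma$ for every vertex $e$ and every point $z$ of any $\sigma\in\mT$.

c) If $r\ge3$ is an integer and $\pi_1(\mN)$ is finite, then $F$ can be changed inside the $r$-simplices into a map $F'$, Lipschitz on each simplex, such that
$\|\nabla F'\|_{L^{r+\varepsilon}(\sigma)}\le C_\varepsilon k_\sigma(1+k_\sigma)^{C\varepsilon}$ for $0<\varepsilon<1$ and $\dim\sigma\le r$.
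\end{proposition}

\subsubsection{Gaining integrability by a homotopy}

Proposition \ref{skeleton} controls the gradient in $L^{p-1}$, and we need it in $L^q$. The next result provides the gain, with no assumption on the topology of $\mN$. For a Lipschitz map $f$ on a cube $W$ and an exponent $s$, set
\[
\|f\|_W=\Lip(f|_{\partial W})+\Big(\fint_W|\nabla f|^s\Big)^{1/s}.
\]

\begin{proposition}\label{lipschitz}
Let $1\le i<s<\infty$ and $I=[-1,1]^i$. There are constants $\kappa,\kappa'$, depending only on $i$, $s$ and $\mN$, such that every Lipschitz map $f:I\to\mN$ admits a Lipschitz homotopy $H:I\times[0,1]\to\mN$, stationary on $\partial I$, with
\[
H_0=f,\qquad \Lip H_1\le\kappa\|f\|_I,\qquad \|\nabla H\|_{L^s}\le\kappa'\|f\|_I .
\]
\end{proposition}

By approximation, it follows that if $v\in W^{1,s}(\B^i,\mN)$, $s>i$, has a Lipschitz trace $g$, then
\begin{equation}\label{lipfill}
g\text{ has an extension }w:\B^i\to\mN\text{ with }\Lip w\le C(\Lip g+\|\nabla v\|_{L^s}).
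\end{equation}
For integer $p$ we meet the limiting case $s=i$, in which \eqref{lipfill} may fail by a logarithm.

\begin{proposition}\label{endpoint}
If $\mN=\#_{29}\CP^4$, $p=9<m$ and $q=q_*$, then $({\rm Fill})$ fails.
\end{proposition}

\subsection{Outline of the paper}

Proposition \ref{lipschitz} is proved in Section \ref{sec:lip}. Section \ref{sec:conf} contains two lemmas needed only when $p$ is an integer. Propositions \ref{skeleton}, \ref{necessary} and \ref{endpoint} are proved in Sections \ref{sec:skel}, \ref{sec:nec} and \ref{sec:end}, and the theorems in Section \ref{sec:thm}.

\section{Energy and Lipschitz bounds in homotopy classes}\label{sec:lip}

\subsection{Preliminary remarks}

We denote by $\Pi$ the nearest point projection onto $\mN$, which is smooth on the closed $\delta$-neighborhood of $\mN$. We fix $b_0\in\mN$. The norm $|\nabla f|$ is the operator norm. The following facts are standard.

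\smallskip
(F1) If a map in $W^{1,s}(\B^i,\mN)$, $s\ge i\ge2$, has a continuous trace, then this trace is nullhomotopic \cite{W,BN}.

(F2) A nullhomotopic $L$-Lipschitz map $\S^{i-1}\to\mN$ with $L\le A$ has a $C(A)L$-Lipschitz extension to $\B^i$. If $\pi_i(\mN)$ is finite, every class of extensions, up to homotopy relative to the boundary, contains a $C(A)$-Lipschitz map. Indeed, for small $L$ one projects an affine cone, so that the map is automatically nullhomotopic. For the rest, Ascoli's theorem reduces matters to finitely many boundary maps, since uniformly close maps are joined by a projected affine homotopy.

(F3) Let $q<j+1$. Maps of class $W^{1,q}$ on the $j$-faces of a simplex, with matching traces, extend to the simplex by successive homogeneous extensions of degree zero, with a linear bound on the $q$-energy; see \cite{HaL}.

(F4) Let $f$ be Lipschitz on $\B^i$ and let $h$ be a Lipschitz homotopy starting from $f|_{\S^{i-1}}$. Extend $f$ by $f(x)=h(x/|x|,|x|-1)$ for $1\le|x|\le2$. Then $H(x,t)=f((1+t)x)$ extends $h$. For $1\le s\le\infty$, the $L^s$ norms of $\nabla H$ and $\nabla H_1$ are at most $C(\|\nabla f\|_{L^s(\B^i)}+\|\nabla h\|_{L^s})$.

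(F5) Let $\varrho>0$ be $1$-Lipschitz on a closed cube and smaller than its diameter. Subdivide dyadically until $\diam W\le\inf_W\varrho$. We obtain a finite partition, said to be \emph{adapted} to $\varrho$, with $\diam W\le\varrho\le4\diam W$ on each cube $W$. Touching cubes have comparable sizes. Hence the partition is refined by a triangulation with finitely many patterns per cube, up to homothety.

\begin{lemma}\label{select}
Let $(Y_\alpha)$ be nonnegative integrable functions of countably many independent random variables. Assume that each function depends on at most $D$ variables, and that each variable enters at most $D$ functions. Then the variables can be given values for which $Y_\alpha\le(D+1)^D\,\mathbb EY_\alpha$ for all $\alpha$.
\end{lemma}

\begin{proof}
Fix the variables one after the other. By Markov's inequality, each can be chosen so that none of the at most $D$ conditional expectations which it affects is multiplied by more than $D+1$.
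\end{proof}

\subsection{Inflating a family of cubes}

Maps which stretch a planar set of small measure, in the sense of the Jacobian, are constructed in \cite{FK}. We need to stretch in all directions, but we may pull neighboring cubes apart. The new positions of the cubes are found by semi-discrete optimal transport \cite{AHA}.

\begin{lemma}\label{inflate}
Let $\mathcal F$ be a finite family of nonoverlapping dyadic cubes in $\R^i$, of total volume $\mathsf v$, and let $K\ge2$ be a power of $2$. There is a $C(K)$-Lipschitz map $\Phi:\R^i\to\R^i$ with $|\Phi-\id|\le CK\mathsf v^{1/i}$ such that, for each $Q\in\mathcal F$, the preimage of the interior of $Q$ is the interior of a dyadic cube, on which $\Phi$ is a homothety of ratio $1/K$.
\end{lemma}

\begin{proof}
It suffices to treat $K=2$. The general case follows by composition, the displacements forming a geometric series. Let $\ell(Q)$ denote the side of $Q$ and set $\Lambda=4\sqrt i$.

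\smallskip
\noindent{\it Step 1: Grouping the cubes.} The function
\[
\varrho(x)=\max_{Q\in\mathcal F}\Big(\ell(Q)-\frac{\dist(x,Q)}{4\Lambda}\Big)_+
\]
is $\frac1{4\Lambda}$-Lipschitz, and its support has volume at most $C\mathsf v$. Each $Q\in\mathcal F$ lies in a maximal dyadic cube $W$ such that $\ell(W)\le\inf_W\varrho$. Let $W_a$ be the distinct cubes so obtained, with centers $x_a$ and sides $\ell_a$. They do not overlap, $\sum\ell_a^i\le C\mathsf v$, and $\ell_a\le\varrho\le3\ell_a$ on $W_a$. It suffices to prove the lemma for the $W_a$.

Call $a$ and $b$ neighbors if $|x_a-x_b|\le\Lambda(\ell_a+\ell_b)$. If they are neighbors and $\ell_a\ge\ell_b$, then $\ell_a\le\varrho(x_a)\le3\ell_b+\ell_a/2$. Hence neighbors have comparable sides, and each index has a bounded number of neighbors.

\smallskip
\noindent{\it Step 2: New positions.} Let $B_R$ be the ball centered at $0$ of volume $C_0\sum\ell_a^i$, with $C_0$ a large dimensional constant. For real numbers $c_a$, set $\psi(z)=\max_a(x_a\cdot z-c_a)$ and
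\[
Z_a=\{z\in \overline B_R:\ \psi(z)=x_a\cdot z-c_a\}.
\]
The function $(c_a)\mapsto\int_{B_R}\psi+C_0\sum c_a\ell_a^i$ is of class $C^1$, invariant under addition of a common constant, and coercive modulo constants. At a minimum point we have $|Z_a|=C_0\ell_a^i$ for all $a$.

The convex function $\psi^*(x)=\max_{|z|\le R}(x\cdot z-\psi(z))$ is $R$-Lipschitz, and $Z_a\subset\partial\psi^*(x_a)$. Its proximal map $P=(\id+\partial\psi^*)^{-1}$ is defined on $\R^i$ and satisfies
\begin{equation}\label{monotone}
(Py-Py')\cdot(y-y')\ge|Py-Py'|^2,\qquad |P-\id|\le R,\qquad P=x_a\text{ on }x_a+Z_a .
\end{equation}
In particular $P$ is $1$-Lipschitz. Choose points $y_a\in x_a+Z_a$ one at a time, so that $|y_a-y_b|>\Lambda(\ell_a+\ell_b)$ for the neighbors $b$ already treated. This is possible for large $C_0$, since the excluded volume is at most $C\ell_a^i$. For other pairs the inequality is automatic, because $|y_a-y_b|\ge|x_a-x_b|$. The balls $B(y_a,\Lambda\ell_a)$ are therefore disjoint.

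\smallskip
\noindent{\it Step 3: The map.} On $B(y_a,\ell_a/8)$ replace $P$ by $x_a+\chi_a(P-x_a)$, where the cutoff $\chi_a$ has values in $[0,1]$, vanishes on $B(y_a,\ell_a/16)$ and equals $1$ on $\partial B(y_a,\ell_a/8)$. The new map $\tilde P$ is $C$-Lipschitz and sends $B(y_a,\ell_a/8)$ into $B(x_a,\ell_a/8)$. The latter balls are disjoint. Hence \eqref{monotone} gives $(\tilde Py-x_a)\cdot(y-y_a)\ge0$ whenever $|\tilde Py-x_a|<\ell_a/8$. Set
\[
G(y)=\tilde Py+\sum_a\Big(\frac{\ell_a}8-|\tilde Py-x_a|\Big)_+\frac{y-y_a}{|y-y_a|}.
\]
At most one term of the sum is nonzero. If it has index $a$, then $\ell_a/(8\sqrt2)\le|G(y)-x_a|\le\ell_a/8$. Thus $G$ avoids all the balls $B(x_a,\ell_a/12)$. Let $J$ be the radial projection of $W_a\setminus\{x_a\}$ onto $\partial W_a$ for each $a$, and the identity elsewhere. Let $W_a''$ be the cube inscribed in $B(y_a,\ell_a/16)$ with faces parallel to those of $W_a$. Outside the cubes $W_a''$, the map $J\circ G$ is locally $C$-Lipschitz and avoids the interiors of all the $W_a$. It sends $\partial W_a''$ homothetically onto $\partial W_a$.

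Finally, let $W_a'$ be a dyadic cube of side $2\ell_a$ containing $y_a$. Let $T$ be a $C$-bi-Lipschitz homeomorphism of $\R^i$ which is the identity outside the balls $B(y_a,\Lambda\ell_a)$ and sends each $W'_a$ homothetically onto $W''_a$. Define $\Phi$ as the homothety $W_a'\to W_a$ on each $W_a'$, and as $J\circ G\circ T$ elsewhere. It is continuous and $C$-Lipschitz, and $|\Phi-\id|\le R+C\max\ell_a\le C\mathsf v^{1/i}$.
\end{proof}

\subsection{Homotopies on simplicial complexes}

We prove Proposition \ref{lipschitz} by induction on $i$, together with the following consequence.

\begin{lemma}\label{complex}
Let $0\le i<s$, and assume Proposition \ref{lipschitz} for the exponent $s$ in dimensions $1,\dots,i$. Let $\mathcal K$ be a locally finite simplicial complex of finite dimension, $\mathcal K_0$ a subcomplex, and let $F:\mathcal K\to\mN$ be Lipschitz on each simplex. With normalized norms, set
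\[
\lambda_\sigma=\sum_{\tau\subset\sigma,\ \tau\notin\mathcal K_0}\|\nabla F\|_{L^s(\tau)}+\sum_{\tau\subset\sigma,\ \tau\in\mathcal K_0}\Lip(F|_\tau).
\]
There is a homotopy $H$ from $F$ to a map $G$, Lipschitz on each $\sigma\times[0,1]$ and stationary on $\mathcal K_0$ and on the vertices, such that
\[
\|\nabla H\|_{L^s(\sigma\times[0,1])}+\|\nabla G\|_{L^s(\sigma)}\le C\lambda_\sigma\ \text{ for all }\sigma,
\qquad \Lip(G|_\sigma)\le C\lambda_\sigma\ \text{ if }\dim\sigma\le i .
\]
The constant depends only on $s$, $\dim\mathcal K$ and $\mN$.
\end{lemma}

\begin{proof}
For $i'=1,\dots,i$ in turn, apply Proposition \ref{lipschitz} to each $i'$-simplex not in $\mathcal K_0$. The Lipschitz constant on its boundary is controlled by the previous stage, or by integration if $i'=1$. Extend the homotopy by (F4) to the higher simplices not in $\mathcal K_0$. Then concatenate the $i$ stages.
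\end{proof}

\subsection{Proof of Proposition \ref{lipschitz}}

We assume the result in dimensions less than $i$, and set $\lambda=\|f\|_I$.

If $\lambda$ is smaller than some $\lambda_0>0$, then $f$ has small oscillation by Morrey's inequality. Let $g:I\to\R^\nu$ be a $\lambda$-Lipschitz extension of $f|_{\partial I}$. Then $H_t=\Pi((1-t)f+tg)$ satisfies the conclusion, with both constants equal to some $\kappa_0$.

It remains to find $\kappa,\kappa'\ge\kappa_0$ such that the conclusion for maps of norm at most $\lambda/2$ implies the conclusion for $f$. Let $A$ be a large number. In this proof, constants denoted by $C$ or $C_1$ do not depend on $A,\kappa,\kappa'$.

\smallskip
\noindent{\it Step 1: A Calder\'on--Zygmund partition.} Extend $f$ outside $I$ homogeneously of degree zero, and set $f_0(x)=f(4x)$. The homotopy $f((1+3t)x)$ has gradient of $L^s$ norm at most $C\lambda$, and $|\nabla f_0|\le C\lambda$ outside $\frac14I$. Let $\Omega$ be the open set where the maximal function of $|\nabla f_0|^s\mathbf 1_{\frac14I}$ exceeds $(A\lambda)^s$. Then $|\Omega|\le CA^{-s}$, and $\Omega\subset\frac13I$ for large $A$.

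Take the partition of $I$ adapted to $\varrho=\max(\dist(\cdot,\R^i\setminus\Omega),\eta)$, where $0<\eta\le A^{-s/i}$ is chosen in Step 3. Each cube $W$ lies within distance $4\diam W$ of the complement of $\Omega$. Therefore
\[
\diam W\le CA^{-s/i},\qquad \fint_{3W}|\nabla f_0|^s\le C(A\lambda)^s .
\]
Call $W$ \emph{large} if $\diam W>\eta$, and \emph{small} otherwise. Large cubes are contained in $\Omega$.

\smallskip
\noindent{\it Step 2: The faces.} Triangulate the partition as in (F5). Move the vertices $e\in\frac12I$ independently and uniformly in the balls $B(e,c\varrho(e))$, and let $\phi$ be the corresponding piecewise affine map. For small $c$ we have $\Lip(\phi-\id)\le1/2$ and $\phi(W)\subset3W$. For every simplex $\tau\subset W$,
\[
\mathbb E\fint_\tau|\nabla(f_0\circ\phi|_\tau)|^s\le C(A\lambda)^s .
\]
Indeed, if all vertices of $\tau$ move, then $\phi(z)$ has density at most $C/|W|$ for each $z\in\tau$. Otherwise $\phi(\tau)$ avoids $\frac14I$. By Lemma \ref{select}, these bounds hold simultaneously, without the expectation, for some $\phi$.

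The affine homotopy from $\id$ to $\phi$ consists of uniformly bi-Lipschitz maps of $I$. Compose it with $f_0$, and then apply Lemma \ref{complex} to $f_0\circ\phi$, with $i-1$ in place of $i$ and $\mathcal K_0=\partial I$. We obtain a homotopy, with gradient of $L^s$ norm at most $CA\lambda$, from $f_0$ to a map $f_1$ such that
\[
\|f_1\|_W\le C_1A\lambda\qquad\text{for every cube }W .
\]

\smallskip
\noindent{\it Step 3: The interiors.} After rescaling $W$ to $I$, the norm of $f_1$ is at most $CA^{1-s/i}\lambda$. This is at most $\lambda/2$ for large $A$, \emph{because $s>i$}. On small cubes it is less than $\lambda_0$ if $\eta$ is small enough. We apply the induction hypothesis on large cubes and the first paragraph on small ones. This gives a map $f_2$ which is $\kappa C_1A\lambda$-Lipschitz on each large cube, and $CA\lambda$-Lipschitz on each small cube and on each $\partial W$.

On $W$ we run the homotopy during a time equal to half the side of $W$, and then keep it stationary. The $s$-energy of the resulting homotopy on $I\times[0,1]$ is at most
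\[
C(\kappa'A\lambda)^s\,|\Omega|\max_W\diam W+C(\kappa A\lambda)^s\le CA^{-s/i}(\kappa'\lambda)^s+C(\kappa A\lambda)^s .
\]

\smallskip
\noindent{\it Step 4: Inflation.} Apply Lemma \ref{inflate} to the large cubes, with $C_1A\le K<2C_1A$. For large $A$ we have $|\Phi-\id|\le CA^{1-s/i}<1/10$. Let $\chi$ be a cutoff equal to $1$ on $\frac12I$ and supported in $\frac34I$. The map $\tilde\Phi=\id+\chi(\Phi-\id)$ sends $I$ into itself and sends $I\setminus\frac12I$ outside $\Omega$. Set $f_3=f_2\circ\tilde\Phi$.

On the preimage of the interior of a large cube, $|\nabla f_3|\le\kappa C_1A\lambda/K\le\kappa\lambda$. The rest of $I$ is covered by the preimages of finitely many sets on each of which $f_2$ is $CA\lambda$-Lipschitz. There, $|\nabla f_3|\le C(A)\lambda$ almost everywhere. Hence
\[
\Lip f_3\le\max(\kappa,C(A))\,\lambda .
\]
The homotopy $f_2\circ((1-t)\id+t\tilde\Phi)$ is $C(A)\kappa\lambda$-Lipschitz.

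\smallskip
All these homotopies are stationary on $\partial I$, and their concatenation $H$ satisfies
\[
\|\nabla H\|_{L^s}\le\big(CA^{-1/i}\kappa'+C(A)\kappa\big)\lambda .
\]
We fix $A$ large enough for the previous steps and for $CA^{-1/i}\le1/2$. We then take $\kappa\ge\max(\kappa_0,C(A))$ and finally $\kappa'\ge\max(\kappa_0,2C(A)\kappa)$. This closes the induction. \qed

\section{Fillings in the conformal dimension}\label{sec:conf}

In this section $r\ge2$ is an integer and $I=[-1,1]^r$. The $r$-energy is invariant under dilations, so that a map may have long necks. The first lemma cuts off the thin ones, and the second rearranges the others. Constants may depend on the number $C_0$ in the statements.

\subsection{Cutting thin necks}

\begin{lemma}\label{cut}
Let $\varrho(z)=\min_{1\le a\le n}(\ell_a+|z-z_a|)$, where $z_a\in3I$ and $\ell_a>0$. Assume that $\int_{3I\setminus\frac32I}\varrho^{-r}\le n$. Let $v:3I\to\mN$ be Lipschitz, with $|\nabla v|\le C_0/\varrho$. There are a Lipschitz map $v':3I\to\mN$ and a $1$-Lipschitz function $\varrho'\ge\varrho$ such that $v'=v$ outside $\frac52I$ and
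\[
|\nabla v'|\le C/\varrho',\qquad \int_{3I}(\varrho')^{-r}\le Cn .
\]
\end{lemma}

\begin{proof}
Call $B(z_a,R)$ \emph{isolated} if $z_a\in2I$, $R$ is dyadic, $\ell_a\le R\le1/8$, and no $z_b$ satisfies $R\le|z_b-z_a|\le8R$. Going through the isolated balls by decreasing radius, select a maximal family of balls $B$ whose triples $3B$ are disjoint. At most $n$ balls are selected. For any isolated ball $B'$, the ball $3B'$ meets $3B$ for a selected $B$ which is at least as large. The center of $B'$ must then lie in $B$, so that $B'\subset2B$.

For a selected ball $B$ of radius $R$, we have $\varrho\ge R$ on $\partial(3B)$ and $\varrho\le4R$ in $3B$. Inside $3B$, replace $v$ by a $C/R$-Lipschitz map, using (F2), and replace $\varrho$ by $\max(\varrho,R)$. This defines $v'$ and $\varrho'$. Each ball $3B$ contributes at most $C$ to the integral.

To estimate the rest, choose maximal $R$-separated subsets $S_R$ of $\{z_a\}$, for dyadic $R$, with $S_{2R}\subset S_R$. Let $z\in\frac32I$ lie outside the balls $3B$ and satisfy $R/2<\varrho(z)\le R\le1/8$. If $a$ realizes the minimum defining $\varrho(z)$, then $B(z_a,R)$ is not isolated. Hence $R\le|z_b-z_a|\le8R$ for some $b$. The points of $S_{R/4}$ nearest to $z_a$ and $z_b$ are distinct and less than $9R$ apart, so one of them is not in $S_{16R}$. Thus $z$ is within $10R$ of $S_{R/4}\setminus S_{16R}$. These points $z$ contribute at most $C\sum_R\#(S_{R/4}\setminus S_{16R})\le Cn$. The set where $\varrho>1/8$ contributes at most $C$.
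\end{proof}

\subsection{Reducing the number of scales}

The recursion in the next proof is modeled on Brent's method for reducing the depth of an arithmetic expression \cite{Br}.

\begin{lemma}\label{unnest}
Assume that $r\ge3$ and that $\pi_1(\mN)$ is finite. Let $n\ge2$, and let $\varrho:3I\to(0,1]$ be $1$-Lipschitz, with $\int_{3I}\varrho^{-r}\le n$ and $\varrho\ge1/n$ outside $\frac52I$. If $v:3I\to\mN$ is Lipschitz and $|\nabla v|\le C_0/\varrho$, then some $w:3I\to\mN$ has the same boundary values and satisfies
\[
\int_{3I}|\nabla w|^r\le Cn(\log n)^2,\qquad \Lip w\le n^C .
\]
\end{lemma}

\begin{proof}
Lifting $v$, we may assume that $\mN$ is simply connected. We may also assume that $n$ is large.

\smallskip
\noindent{\it Step 1: Some fixed maps.} For a cube $Q$, let $h_Q:I\to Q$ be the homothety. Write $I=D\times[-1,1]$. Fix a Lipschitz map $\psi:\partial I\to\partial I$ of degree one which sends all faces but the top one to a single vertex, and a Lipschitz homotopy from $\psi$ to the identity. Set $\psi_+=\psi(\cdot,1)$.

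Let $I_1,\dots,I_{2^r}$ be the dyadic children of $I$, and let $\Sigma=\bigcup\partial I_a$. For each $a$, remove from the interior of $I$ disjoint cubes, called holes, indexed by $b\ne a$. We fix a Lipschitz map $\Psi_a$ from the remaining set to $\Sigma$ with the following boundary values: $\psi_+$ on the top face; $h_{I_a}\circ\psi_+$ on the bottom face; a path in the edges of the children, depending only on the height, on the lateral faces; and a rescaled copy of $h_{I_b}\circ\psi$ on the boundary of the hole $b$. Such a map exists by the Hurewicz theorem, because $\Sigma$ is $(r-2)$-connected and $[\partial I]=\sum_b[\partial I_b]$ in $H_{r-1}(\Sigma)$.

Let $\varpi$ be the finite measure on $\Sigma$ which is the sum of the images of Lebesgue measure under all these maps and of the surface measure of $\partial I$.

\smallskip
\noindent{\it Step 2: A tree of cubes.} Let $Q_0=\frac{11}4I+\xi$, with $\xi$ uniformly distributed in $\frac18I$. The subdivision of $Q_0$ adapted to $\varrho$ defines a tree of cubes with at most $Cn$ leaves. For a cube $Q$ of this tree, of side $\ell$, we have $\varrho\le C\ell$ on $Q$, and we set
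\[
e_Q=\int_\Sigma\Big(\frac{\ell}{\varrho\circ h_Q}\Big)^r d\varpi\ \ge c .
\]
We claim that, for some $\xi$,
\begin{equation}\label{tree}
\varrho\ge\ell(Q)/n^2\ \text{ on }h_Q(\Sigma)\text{ for all }Q,\qquad \sum_Qe_Q\le Cn\log n .
\end{equation}
Cover $3I$ by at most $Cn$ balls $B(z,\varrho(z)/2)$. If the first property fails, one of these balls meets the grid of mesh $\ell/2$ for some $\ell>n^2\varrho(z)/2$. For a given ball and a given $\ell$ this has probability at most $C\varrho(z)/\ell$. So the first property fails with probability at most $C/n$.

Next, restrict the integrals $e_Q$ to the set where $\varrho\circ h_Q\ge\ell/n^2$. There are at most $C\ell^{-r}$ possible cubes of side $\ell$, and $h_Q(y)$ has bounded density for each of them and each $y$. So the expected sum of the restricted integrals is at most
\[
C\sum_\ell\int_{\{\ell/n^2\le\varrho\le C\ell\}}\varrho^{-r}\le Cn\log n .
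\]
The claim follows from Markov's inequality.

We now deform $v$ on $Q_0$ so that $v=b_0$ on the edges of all leaves, hence on the edges of all cubes of the tree. To do so, triangulate as in (F5), move the images of the vertices to $b_0$ along minimizing geodesics, and contract the resulting loops by (F2), extending both homotopies by (F4). This is where simple connectedness is used. The homotopy and the new map, still called $v$, have gradients at most $C/\varrho$.

\smallskip
\noindent{\it Step 3: Boxes.} Set $g_Q=v\circ h_Q\circ\psi_+$ on $D$, extended by $b_0$ outside $D$, and set $g_\emptyset=b_0$. Consider pairs $(Q,Q')$ in which $Q'$ is a strict descendant of $Q$ or is empty. A \emph{box} for such a pair is a Lipschitz map $I\to\mN$ equal to $g_Q$ on the top face, to $g_{Q'}$ on the bottom face, and to $b_0$ on the other faces. If $Q$ is a leaf, then $(Q,\emptyset)$ has a $C$-Lipschitz box by (F2). Two operations produce new boxes.

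(A) Boxes for $(Q,Q')$ and $(Q',Q'')$ give a box for $(Q,Q'')$. Place copies of them, scaled by $1/4$, at $(0,\frac12)$ and $(0,-\frac12)$. Elsewhere use $(y,t)\mapsto g(y/\theta(t))$. Here $\theta$ is piecewise affine, $\theta=1/4$ on $[-\frac34,\frac34]$ and $\theta(\pm1)=1$, while $g$ is $g_Q$, $g_{Q'}$ or $g_{Q''}$ according as $t>\frac12$, $|t|\le\frac12$ or $t<-\frac12$.

(B) If $Q'=h_Q(I_a)$ is a child of $Q$, boxes for the pairs $(h_Q(I_b),\emptyset)$, $b\neq a$, give a box for $(Q,Q')$. Place them in the holes, and use $v\circ h_Q\circ\Psi_a$ elsewhere.

In both operations the inserted boxes keep their $r$-energy, and their Lipschitz constants are multiplied by at most $C$. By \eqref{tree}, the new part has gradient at most $Cn^2$. Its energy is at most $C\sum e_{Q}$, summed over the cubes which appear in the pairs involved.

\smallskip
\noindent{\it Step 4: A balanced recursion.} The \emph{size} $S$ of $(Q,Q')$ is the number of leaves in $Q$ and not in $Q'$. Below, pairs with two equal entries are to be omitted.

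If $Q'=\emptyset$ and $S>1$, let $Q_1\subset Q$ be the smallest cube with more than $S/2$ leaves. At most three operations reduce $(Q,\emptyset)$ to $(Q,Q_1)$ and to the pairs $(Q'',\emptyset)$, with $Q''$ a child of $Q_1$. All of these have size at most $S/2$.

If $Q'\ne\emptyset$, choose consecutive cubes $Q_1\supset Q_2$ in the chain from $Q$ to $Q'$ such that $(Q,Q_1)$ and $(Q_2,Q')$ have size at most $S/2$. At most three operations reduce $(Q,Q')$ to these two pairs and to pairs $(Q'',\emptyset)$ of size at most $S$, to which the first case applies.

Hence a box for $(Q_0,\emptyset)$ is built from the boxes of the leaves by a tree of operations of depth at most $C\log n$. Its Lipschitz constant is at most $n^C$. At a given depth the sets $Q\setminus Q'$ do not overlap, so each cube appears at most once as a first entry and once as a second entry. The energy of the box is therefore at most $C\log n\sum_Qe_Q\le Cn(\log n)^2$.

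This box has boundary values $v\circ h_{Q_0}\circ\psi$. We restore the original values on $\partial Q_0$ by two collars, which carry the homotopies of Steps 1 and 2. They have energy at most $Ce_{Q_0}$ and gradient at most $Cn^2$. Outside $Q_0$ we keep the original map.
\end{proof}

\section{Proof of Proposition \ref{skeleton}}\label{sec:skel}

We write $X=\partial\mM$, $d=m-1$ and $E=E(u)$, so that $1<r<d$ and $\gamma>1$. We embed $X$ in a Euclidean space, whose distance we use, and let $\Pi_X$ be the nearest point projection. We shall set $F(z)=\Pi V(\phi(z),\rho(z))$, where $\phi$ is a generic perturbation of the vertical projection, and the height $\rho$ passes under the set where $V$ is far from $\mN$. The estimate on the size of this set goes back to \cite{BBM}, and is also used in \cite{VS}.

\subsection{The bad set}

Set
\[
o(x,t)=\Big(\fint_{B(x,t)}\fint_{B(x,t)}|u(y)-u(y')|^p\,dy\,dy'\Big)^{1/p},
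\]
the balls being taken in $X$. We have $\dist(V,\mN)+t|\nabla V|\le Co\le C$. By Fubini's theorem, $\int_0^{T}\int_Xo^pt^{-p}\,dx\,dt\le C(T)E$.

Call $(x,t)$ \emph{bad} if $\dist(V(x,t),\mN)\ge\delta$. For dyadic $\ell\le1$, let $Z_\ell\subset X$ be the $\ell$-neighborhood of the set of points $x$ such that $(x,t)$ is bad for some $t\in[\ell,2\ell]$. On $Z_\ell\times[3\ell,4\ell]$ we have $o\ge c$. Hence the measure
\[
\mu=\sum_\ell\ell^{-r}\mathbf 1_{Z_\ell}\,dx\qquad\text{satisfies}\qquad\mu(X)\le CE .
\]

For the vertices $e$ of $\mT$, let $\xi_e$ be independent and uniformly distributed in a small fixed ball of the ambient space of $X$. Let $\theta_e$ be the barycentric coordinates, and set
\[
\phi(z)=\Pi_X\Big(x+\sum_e\theta_e(z)\,t_e\,\xi_e\Big),\qquad z=(x,t).
\]
The map $\phi$ is $C$-Lipschitz on each simplex, $|\phi(z)-x|\le Ct$, and $\phi(z)$ has density at most $Ct^{-d}$ on $X$.

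\subsection{Avoiding concentration}

The following device allows us to reach the endpoint $q=q_*$. There are finitely many systems of dyadic cubes in the ambient space such that every ball lies in a cube of comparable size from one of them. For each simplex $\tau$ with $\dim\tau\le r$, choose such a cube $Q_\tau$, of side comparable to $t_\tau$, which contains $\phi(\tau)$ for all values of the $\xi_e$. Each cube is chosen a bounded number of times.

Fix a large integer $h$. Let $Q'_\tau$ have the largest measure $\mu$ among the descendants of $Q_\tau$ of generation $h$, and set $\mu_\tau=\mu(Q_\tau\setminus Q_\tau')$. Summing over these descendants $Q'$, we have
\[
\mu(Q_\tau)^\gamma-\sum_{Q'}\mu(Q')^\gamma\ge\mu(Q_\tau)\big(\mu(Q_\tau)^{\gamma-1}-\mu(Q'_\tau)^{\gamma-1}\big)\ge\min(1,\gamma-1)\,\mu_\tau^\gamma .
\]
The expression on the left is nonnegative for every cube, and telescopes when summed over a dyadic system. Therefore
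\begin{equation}\label{telescope}
\sum_\tau\mu_\tau^\gamma\le Ch\,\mu(X)^\gamma\le ChE^\gamma .
\end{equation}
Using a net of mesh $2^{-h}t_\tau$ in $\tau$, we see that $\phi(\tau)$ meets $Q'_\tau$ with probability at most $C2^{h(\dim\tau-d)}\le C2^{-h}$.

\subsection{Choice of $\phi$}

For $\dim\tau\le r$ and dyadic $\ell\le t_\tau$, fix a maximal $c_0\ell$-separated set $S_{\tau,\ell}\subset\tau$. Here $c_0<1/4$ is a constant such that $c_0\Lip(\phi|_\tau)<1$ for all $\tau$ and $\phi$. A \emph{mark} of $\tau$ is a pair $(y,\ell)$ with $y\in S_{\tau,\ell}$ and $\phi(y)\in Z_\ell\setminus Q'_\tau$. A given pair is a mark with probability at most $Ct_\tau^{-d}|Z_\ell\cap Q_\tau\setminus Q'_\tau|$.

Write $\sigma\sim\tau$ if some points $z\in\sigma$ and $z'\in\tau$, of heights $t$ and $t'$, satisfy $|z-z'|\le\frac12\max(t,t')$. Each simplex is related to a bounded number of others, of comparable sizes. If $\dim\tau<r$, set
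\[
Y_\tau=\sum_{\sigma\sim\tau}\ \fint_\sigma\ \sum_{(y,\ell)\text{ mark of }\tau}\Big(\frac{t_\tau}{\ell+|z-y|}\Big)^r dz .
\]
If $\dim\tau=r$, let $Y_\tau$ be the number of marks of $\tau$. In the first case, $\sum_{y\in S_{\tau,\ell}}(\ell+|z-y|)^{-r}\le C\ell^{-r}$ for every $z$. In the second, $\#S_{\tau,\ell}\le C(t_\tau/\ell)^r$. In both cases, the definition of $\mu$ gives
\[
\mathbb EY_\tau\le Ct_\tau^{r-d}\mu_\tau .
\]
Apply Lemma \ref{select} to the $Y_\tau$ and to the indicators of the events $\phi(\tau)\cap Q_\tau'\ne\emptyset$. If $h$ is large enough, we obtain a map $\phi$ for which none of these events occurs and $Y_\tau\le Ct_\tau^{r-d}\mu_\tau$ for all $\tau$.

Set $n_\sigma=\sum_{\tau\sim\sigma}Y_\tau$. Each mark contributes at least some $c>0$ to $Y_\tau$. So each simplex has finitely many marks, and either $n_\sigma=0$ or $n_\sigma\ge c$. Since $(d-r)\gamma=m-q$, inequality \eqref{telescope} yields
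\begin{equation}\label{sumn}
\sum_\sigma t_\sigma^{m-q}n_\sigma^\gamma\le CE^\gamma .
\end{equation}
Let $o_\sigma$ be the supremum of $o(x',t)$ for $(x,t)\in\sigma$ and $|x'-x|\le Ct$. Then $\sum t_\sigma^{m-p}o_\sigma^p\le CE$. As $\sum t_\sigma^m\le C$, H\"older's inequality gives $\sum t_\sigma^{m-q}o_\sigma^q\le CE^{q/p}$. We define
\[
k_\sigma=C\big(o_\sigma+n_\sigma^{1/r}\big),
\]
with $C$ large. These numbers are nondecreasing under inclusion. Since $\beta q=\gamma r$, we have $\Theta(k_\sigma)\le C(o_\sigma^q+n_\sigma^\gamma)$, and \eqref{sum} follows from \eqref{sumn}.

\subsection{Simplices of dimension less than $r$}

For $z=(x,t)\in\mC$, set
\[
\rho(z)=\min\Big\{t,\ \inf_{(y,\ell)}\Big(\frac\ell2+2|z-y|\Big)\Big\},
\]
the infimum being over the marks of all simplices $\tau$ of dimension less than $r$. On a simplex $\sigma$, only the $\tau\sim\sigma$ matter. Thus $\rho$ is positive and $2$-Lipschitz, and
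\begin{equation}\label{rho}
\fint_\sigma(t_\sigma/\rho)^r\le C(1+n_\sigma)\qquad\text{for every }\sigma\in\mT .
\end{equation}

If $z\in\tau$ and $\dim\tau<r$, then no point $(\phi(z),t')$ with $t'\le\rho(z)$ is bad. Otherwise, take $\ell$ dyadic with $\ell\le t'<2\ell$, and $y\in S_{\tau,\ell}$ with $|y-z|\le c_0\ell$. Then $(y,\ell)$ would be a mark, and $\rho(z)<\ell\le t'$.

We may therefore define $F(z)=\Pi V(\phi(z),\rho(z))$ on these simplices, and $|\nabla F|\le C/\rho$. If $n_\sigma>0$, then a) follows from \eqref{rho}, and b) from the boundedness of $F$ and $V$. If $n_\sigma=0$, then $\rho=t$ on $\sigma$, and both follow from $\dist(V,\mN)+t|\nabla V|\le Co$. This completes the proof when $r$ is not an integer.

\subsection{Proof of Proposition \ref{skeleton} completed}

Assume that $r$ is an integer. On a simplex $\tau$ of dimension at most $r-1$, inequality \eqref{rho} and the Lipschitz bound on $\rho$ give
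\begin{equation}\label{rhomin}
t_\tau/\rho\le C(1+n_\tau).
\end{equation}
Together with \eqref{rho}, this gives c) on such simplices when $n_\tau>0$. When $n_\tau=0$, the normalized Lipschitz constant of $F$ is at most $Co_\tau$.

Let $\dim\sigma=r$. If $n_\sigma=0$, then $\sigma$ has no marks, and the same formula defines $F$ on $\sigma$ with the same Lipschitz bound. Assume that $n_\sigma>0$, and set
\[
\rho_1(z)=\min\Big\{\rho(z),\ \min_{(y,\ell)\text{ mark of }\sigma}\Big(\frac\ell2+2|z-y|\Big)\Big\},\qquad z\in\sigma .
\]
As above, $(\phi(z),\rho_1(z))$ is not bad. Identify $\sigma$ with $I=[-1,1]^r$, and divide $\rho$, $\rho_1$ and the $\ell$ by $t_\sigma$. Let $P:3I\to I$ be the radial retraction, and define on $3I$
\[
\hat\rho(z)=\min\{\rho(Pz),\ \rho_1(Pz)+2\dist(z,I)\},\qquad v(z)=\Pi V\big(\phi(Pz),t_\sigma\hat\rho(z)\big).
\]
The map $v$ is well defined, since $\hat\rho=\rho_1$ on $I$, while $Pz\in\partial I$ and $\hat\rho(z)\le\rho(Pz)$ for $z\notin I$. We have $|\nabla v|\le C/\hat\rho$. Outside $\frac32I$ we have $\hat\rho=\rho\circ P$ and $v=F\circ P$.

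By \eqref{rho} for $\sigma$ and its faces, $\int_{3I}(\rho\circ P)^{-r}\le Cn_\sigma$. A Vitali covering then shows that $\rho\circ P$ is comparable to a minimum of at most $Cn_\sigma$ functions $\ell_a+|z-z_a|$, with $\ell_a=\rho(Pz_a)$. Adding the marks of $\sigma$ to this list, we obtain a function $\varrho$ comparable to $\hat\rho$. Lemma \ref{cut} applies to it with $n\le Cn_\sigma$. We set $F=v'(3\,\cdot)$ on $\sigma$, and a) follows.

Under the assumptions of c), inequality \eqref{rhomin} allows us to apply Lemma \ref{unnest} to $v'$ and $\min(\varrho',1)$, again with $n\le Cn_\sigma$. The map $F'=w(3\,\cdot)$ satisfies
\[
\int_I|\nabla F'|^{r+\varepsilon}\le Cn^{1+C\varepsilon}(\log n)^2\le C_\varepsilon\, n_\sigma^{1+C'\varepsilon},
\]
which gives c). \qed

\section{Proof of Proposition \ref{necessary}}\label{sec:nec}

We assume that $\Ext(\mC,\mN)$ holds, and keep the notation $d=m-1$. The first step is the gluing argument of \cite{Be}; see also \cite{MoV}.

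\subsection{Gluing}

Let $u\in W^{1,r}_{\rm loc}(\R^d,\mN)$ be equal to $b_0$ outside $B(0,5)$. Let $\mathcal E(u)$ be the infimum of the $q$-energies of $\mN$-valued maps on $B(0,3)\times(0,2)$ with trace $u$ on the base. We claim that
\begin{equation}\label{uniform}
\mathcal E(u)\le C(1+\|\nabla u\|_{L^r})^{\beta q}.
\end{equation}
Otherwise there are such maps $u_h$ with $\mathcal E(u_h)\ge(2^hk_h^r)^\gamma$, where $k_h=1+\|\nabla u_h\|_{L^r}$. Since $r>1$ and $\mN$ is bounded, the Gagliardo--Nirenberg inequality \cite{BMi} gives $E(u_h)\le Ck_h^r$, with $E$ computed on $\R^d$. Define $\rho_h$ by $\rho_h^{m-p}2^hk_h^r=c$. For small $c$, a chart of $\partial\mM$ contains disjoint balls of radii $6\rho_h$.

Place in these balls the maps $u_h$ scaled by $\rho_h$, and use the value $b_0$ elsewhere. The scaled maps $u_h-b_0$ have disjoint supports, so the trace energy of the glued map is at most $C\sum\rho_h^{m-p}k_h^r<\infty$. On the other hand, the $q$-energy of any extension is at least a multiple of $\sum\rho_h^{m-q}\mathcal E(u_h)\ge\sum c^\gamma=\infty$. This contradiction proves \eqref{uniform}.

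\subsection{Slicing}

Let $1\le i\le j$, so that $i\le d$, and let $v\in W^{1,r}(\B^i,\mN)$ have a Lipschitz trace $g$. Extend $v$ to $\R^i$ by $g(x'/|x'|)$, and set $k=1+\Lip g+\|\nabla v\|_{L^r(\B^i)}$. Write $x=(x',x'')\in\R^i\times\R^{d-i}$. Let $\chi$ be a cutoff equal to $1$ on $B(0,3)$ and supported in $B(0,4)$. As in the opening construction of Brezis and Li \cite{BL}, set
\[
u(x)=v(\chi(x)x'+\xi)\qquad\text{for }|x|\le4 .
\]
For $4\le|x|\le5$, join $v(\xi)$ to $b_0$ by a minimizing geodesic. Averaging over $|\xi|<1/2$, we find $\xi$ for which $u\in W^{1,r}_{\rm loc}$ and $\|\nabla u\|_{L^r}\le Ck$. By \eqref{uniform}, $u$ has an extension $U$ of $q$-energy at most $Ck^{\beta q}$.

By Fubini's theorem we can choose $|x''|<1$ and $1<R<2$ with the following properties. The map $U$ is of class $W^{1,q}$ on the $(i+1)$-dimensional half-ball
\[
\{(x',x'',t):\ |x'+\xi|^2+t^2<R^2,\ t>0\},
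\]
with trace $v(\cdot+\xi)$ on its base. Its trace on the hemisphere has $q$-energy at most $Ck^{\beta q}$ and has boundary values $g$. Identifying the hemisphere with $\B^i$ by stereographic projection, we get $w\in W^{1,q}(\B^i,\mN)$ with trace $g$ and $\|\nabla w\|_{L^q}\le Ck^\beta$. For $i=j$ this is $({\rm Fill})$.

Assume now that $q>q_*$, so that $\beta<1$ and $q>r$. Let $i\le j-1$, $g=b_0$ and $v\in W^{1,q}$. Then $v$ and $w$ are continuous, and (F1) applied to the half-ball shows that they represent the same element of $\pi_i(\mN)$. Hence the infimum $\lambda$ of $\|\nabla v\|_{L^q}$ over any homotopy class satisfies $\lambda\le C(1+\lambda)^\beta$. These infima are therefore bounded. By the compactness of Morrey's embedding, there are only finitely many classes. \qed

\section{Proof of Proposition \ref{endpoint}}\label{sec:end}

Here $\mN=\#_{29}\CP^4$, $j=r=8<q$ and $\beta=1$. Let $\omega$ be a volume form of integral $1$, and let $\alpha=(\alpha_1,\dots,\alpha_{29})$ be closed $2$-forms representing the standard generators. For every unit vector $c\in\R^{29}$,
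\begin{equation}\label{cup}
(c\cdot\alpha)^4=\Big(\sum_lc_l^4\Big)\omega+d\theta_c,\qquad \sum_lc_l^4\ge\frac1{29},\qquad|\theta_c|\le C .
\end{equation}
Berdnikov, Guth and Manin \cite{BGM} showed, by Littlewood--Paley theory, that the degree of a Lipschitz map into such a manifold is smaller than the trivial bound by a power of a logarithm. They also constructed efficient maps by a self-similar procedure. Both parts of our proof build on their ideas. The point is to obtain a power larger than $1$ for the Lipschitz constant, and the power $1$ for the conformal energy.

\subsection{An upper bound for the degree of Lipschitz maps}

Let $D(R)$ be the supremum of $R^{-8}|\int\chi f^*\omega|$, over all $1$-Lipschitz maps $f:\R^8\to\mN$ and all $1/R$-Lipschitz functions $\chi$ supported in a cube of side $R$. Clearly $D\le C$.

\begin{lemma}\label{degree}
For $R\ge2$ we have $D(R)\le C(\log R)^{-19/18}$.
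\end{lemma}

\begin{proof}
The forms $a=f^*\alpha$ are closed and bounded. Let $\varphi$ be an even, compactly supported mollifier, and set $a_t=a*\varphi_t$. Define
\[
G(y,t)=\sum_\psi|a*\psi_t(y)|,
\]
where $\psi$ runs over $y_l\varphi$, $\partial_l\varphi$ ($1\le l\le8$) and ${\rm div}(y\varphi)$. All these functions have integral zero. By Cartan's formula, $\partial_ta_t=db_t$ with $b_t=-\sum_l\iota_{e_l}(a*(y_l\varphi)_t)$. We have
\[
|b_t|+t|\nabla_{y,t}a_t|\le CG,\qquad G+t|\nabla_{y,t}G|\le C .
\]

Let $\chi$ be $1/s$-Lipschitz and supported in a cube $Q$ of side $s$. Since $\dim\Lambda^2\R^8=28$, there is a unit vector $c$ such that $\zeta=c\cdot a$ satisfies $\fint_Q\zeta_s=0$. Integrating $\partial_t(\zeta_t^4)=4\,d(c\cdot b_t\wedge\zeta_t^3)$ against $\chi$, we find
\[
s^{-8}\Big|\int\chi\zeta^4\Big|\le C\fint_Q|\zeta_s|^4+\frac Cs\int_0^s\!\fint_QG|\zeta_t|^3\,dt
\le C\fint_QG(\cdot,s)^4+\frac Cs\int_0^s\!\fint_QG^4\,dt .
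\]
In the last step we used Poincar\'e's inequality for $\zeta_s$, the bound $|\zeta_t|\le|\zeta_s|+C\int_t^sG\,dt'/t'$, and the inequalities of Young and Hardy. Set
\[
B_Q=\fint_QG(\cdot,s)^2+\int_0^s\fint_QG^2\Big(\frac ts\Big)^{1/2}\frac{dt}t .
\]
For $(y,t)\in Q\times(0,s]$, we have $G\ge G(y,t)/2$ on a ball of $\R^9$ about $(y,t)$, of radius comparable to $tG(y,t)$. Hence $G(y,t)^{11}(t/s)^{17/2}\le CB_Q$, and so $G^2\le CG^{11/17}\le C(s/t)^{1/2}B_Q^{1/17}$. Together with \eqref{cup}, this gives
\[
s^{-8}\Big|\int\chi f^*\omega\Big|\le\min\Big(D(s),\ CB_Q^{18/17}+\frac Cs\Big)\le CD(s)^{1/18}B_Q+\frac Cs .
\]

Now let $\chi$ be $1/R$-Lipschitz and supported in a cube $Q_R$ of side $R$, and set $\Gamma(t)=\fint_{3Q_R}G(\cdot,t)^2$. Plancherel's theorem, applied to $a$ truncated to a fixed multiple of $Q_R$, gives $\int_0^R\Gamma\,dt/t\le C$. A partition of unity at a scale $s\le R$ gives
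\[
R^{-8}\Big|\int\chi f^*\omega\Big|\le CD(s)^{1/18}\Big(\Gamma(s)+\int_0^s\Gamma(t)\Big(\frac ts\Big)^{1/2}\frac{dt}t\Big)+\frac Cs .
\]
Averaging over $\sqrt R\le s\le R$ with respect to $ds/s$, we obtain
\[
D(R)\le\frac C{\log R}\,\sup_{s\ge\sqrt R}D(s)^{1/18}+\frac C{\sqrt R}.
\]
A first application yields $D(R)\le C/\log R$, and a second yields the lemma.
\end{proof}

\subsection{Maps of small conformal energy}

The manifold $\mN$ has the homotopy type of $Y=\bigvee_{29}\CP^3$ with an $8$-cell attached along the sum $\eta$ of the Hopf classes. Let $\jmath:Y\to\mN$ be a Lipschitz representative of the inclusion. Set $I=[0,1]^8$.

Multiplication of linear forms defines a smooth map $S:(\CP^1)^4\to\CP^4$ of degree $24$. It sends the points having a coordinate equal to $\infty$ into a hyperplane $\CP^3$. Let $h:[0,1]^2\to\CP^1$ be a Lipschitz map of degree one, equal to $\infty$ on the boundary and extended periodically. For an integer $L\ge1$, the map
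\[
(x_1,\dots,x_4)\mapsto S\big(h(Lx_1),\dots,h(Lx_4)\big),\qquad x_l\in[0,1]^2,
\]
is a $CL$-Lipschitz map $(I,\partial I)\to(\CP^4,\CP^3)$ of degree $24L^8$. Adding $29$ copies of its boundary map, we get a $CL$-Lipschitz map $g_L:\partial I\to Y$ in the class $24L^8\eta$. In particular $\jmath\circ g_1$ has a Lipschitz extension $v_1:I\to\mN$ with $\int v_1^*\omega=24$, for a suitable orientation.

Remove $2^8$ fixed disjoint cubes from the interior of $I$. The remaining set has a $CL$-Lipschitz map into $Y$ which equals $g_{2L}$ on $\partial I$ and a rescaled copy of $g_L$ on the boundary of each hole. Indeed, join the holes to $\partial I$ by disjoint arcs, send the arcs to the base point, and extend by a fixed retraction to a regular neighborhood of the boundary and the arcs. What is left is a ball. The map on its boundary is nullhomotopic because $[g_{2L}]=2^8[g_L]$, so (S) applies.

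We compose this map with $\jmath$ and place copies of $v_L$ in the holes. This defines $v_{2L}$ by induction, for $L$ a power of $2$. Since $\dim Y=6$, the form $v_{2L}^*\omega$ vanishes outside the holes. The $8$-energy of $v_{2L}$ is at most $2^8$ times that of $v_L$, plus $CL^8$. Hence, for $L\ge2$,
\[
v_L|_{\partial I}=\jmath\circ g_L,\qquad\int_Iv_L^*\omega=24L^8,\qquad\int_I|\nabla v_L|^8\le CL^8\log L .
\]

\subsection{Proof of Proposition \ref{endpoint} completed}

Assume that $({\rm Fill})$ holds. By \eqref{lipfill} with $s=q>8$, the map $\jmath\circ g_L$ has a $k$-Lipschitz extension $w:I\to\mN$, with $k=CL(\log L)^{1/8}$. Maps $\S^8\to\mN$ have degree zero by \eqref{cup}, so $\int_Iw^*\omega=24L^8$. Extend $w$ to $\R^8$ by composing with the nearest point projection onto $I$. Then $w^*\omega=0$ outside $I$. Applying Lemma \ref{degree} to $w(\cdot/k)$, with $\chi$ constant on $kI$, we obtain
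\[
24L^8\le Ck^8(\log k)^{-19/18}\le CL^8(\log L)^{-1/18}.
\]
This is false for large $L$. \qed

\section{Proofs of the theorems}\label{sec:thm}

\subsection{Construction of the extension}\label{construction}

Let $u$ be given, and let $F$ and $k_\sigma$ be as in Proposition \ref{skeleton}. Since $q<p$, we have $j-1<r$. Lemma \ref{complex}, with $s=r$, $i=j-1$ and $\mathcal K_0=\emptyset$, gives a map $G$ on $\mT^{\lfloor r\rfloor}$ which is homotopic to $F$ and equal to $F$ at the vertices. With normalized norms, it satisfies
\[
\|\nabla G\|_{L^r(\sigma)}\le Ck_\sigma\ \text{ if }\dim\sigma\le r,\qquad\Lip(G|_\sigma)\le Ck_\sigma\ \text{ if }\dim\sigma\le j-1 .
\]
In each of the three cases below we construct a map $U$ on $\mT^j$ with the following properties. On $\mT^{j-1}$ it is Lipschitz on each simplex and homotopic to $F$, and it equals $F$ at the vertices. On each $j$-simplex it has these boundary values, and
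\begin{equation}\label{goal}
\|\nabla U\|^q_{L^q(\sigma)}\le C\Theta(k_\sigma),\qquad\Lip(U|_\sigma)\le Ck_\sigma\ \text{ if }k_\sigma\le c .
\end{equation}

\smallskip
\noindent{\it Case 1: $\pi_1(\mN),\dots,\pi_{j-1}(\mN)$ are finite, and the last is trivial if $j>r$.} We use finiteness as in \cite{VS}. The simplices with $k_\sigma\le1$ form a subcomplex. Keeping it and the vertices fixed, we deform $G$ on the simplices of dimensions $1,\dots,j-1$ in turn, by (F2) and homotopy extension. We obtain $U$ on $\mT^{j-1}$ with $\Lip(U|_\sigma)\le C\min(1,k_\sigma)$. It is nullhomotopic on the boundary of each $j$-simplex, either because $F$ is defined on that simplex or because $\pi_{j-1}(\mN)$ is trivial. Then (F2) gives \eqref{goal}.

\smallskip
\noindent{\it Case 2: $q\le q_*$ and $({\rm Fill})$ holds.} Take $U=G$ on $\mT^{j-1}$. On a $j$-simplex with $k_\sigma$ small, use (F2). On the others, use $({\rm Fill})$, with $v=G|_\sigma$ if $j\le r$, and with $v$ the homogeneous extension of $G|_{\partial\sigma}$ if $j>r$.

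\smallskip
\noindent{\it Case 3: $q<q_*$, $j=r\ge3$ and $\pi_1(\mN)$ is finite.} Here $\beta>1$. Choose $\varepsilon$ with $1+C\varepsilon\le\beta$, where $C$ is the constant in Proposition \ref{skeleton} c). Lemma \ref{complex}, applied to $F'$ with $s=r+\varepsilon$ and $i=j$, gives $U$ with $\Lip(U|_\sigma)\le Ck_\sigma(1+k_\sigma)^{\beta-1}$. This implies \eqref{goal}.

\smallskip
In each case we extend $U$ to $\mC$ by (F3). Scaling back, we have
\[
\int_\mC|\nabla U|^q\le C\sum_\sigma t_\sigma^{m-q}\Theta(k_\sigma),
\]
and \eqref{estimate} follows from \eqref{sum}. By \eqref{goal} and Proposition \ref{skeleton} b), we have $|U-V|\le C\min(1,k_\sigma)$ on each $m$-simplex $\sigma$. Therefore
\[
\int_\mC\frac{|U-V|^q}{t^q}\le C\sum_\sigma t_\sigma^{m-q}\Theta(k_\sigma)<\infty .
\]
So $U-V$ has trace zero, and $U$ has trace $u$.

\subsection{Proofs of Theorems \ref{main} and \ref{general} and of Corollary \ref{spheres}}

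If $j>r$, then $({\rm Fill})$ applied to homogeneous maps shows, by (F1), that $\pi_{j-1}(\mN)$ is trivial. The necessity of the conditions in Theorem \ref{general} thus follows from Proposition \ref{necessary}. Their sufficiency, with \eqref{estimate}, follows from Cases 1 and 2. When $q\le q_*$ we have $\beta\ge1$. Then $({\rm Fill})$ follows from \eqref{lipfill} if $j<r$, and holds with $w=v$ if $q=r$. This proves Theorem \ref{general}.

In Corollary \ref{spheres} we have $n\le j-1$, so $q\le q_*$ is necessary. Under this condition, (S) shows that $({\rm Fill})$ holds as soon as the traces $g$ occurring in it are nullhomotopic. This is so by (F1) if $j\le r$, that is, if $q<\lfloor p\rfloor$. Otherwise $j=\lfloor p\rfloor$, and $({\rm Fill})$ is equivalent to the triviality of $\pi_{j-1}(\S^n)$.

In Theorem \ref{main} we have $j\le r$. The first assertion follows from Case 1. If one of the groups is infinite, the property fails for $q>q_*$ by Proposition \ref{necessary}. If $j<r$, which is always so when $p$ is not an integer, it holds for $q\le q_*$ by Theorem \ref{general}. If $j=r$ and $\pi_1(\mN)$ is finite, the presence of an infinite group forces $j\ge3$, and Case 3 applies for $q<q_*$. Finally, iii) follows from Corollary \ref{spheres} and Propositions \ref{necessary} and \ref{endpoint}. \qed

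\subsection{Proof of Theorem \ref{global}}

Assume the two conditions. We view $\mM$ as a copy of itself glued to $\mC$ along $\partial\mM\times\{1\}$. By Theorem \ref{general}, Case 1 or Case 2 of Subsection \ref{construction} applies and gives $U$ on $\mC$. On $(\partial\mM)^{j-1}\times\{1\}$, the map $U$ is homotopic to $F$, which is defined on $(\partial\mM)^{\lfloor r\rfloor}\times\{1\}$. By the topological condition and homotopy extension, this restriction of $U$ extends continuously to $\mM^j$, and the extension may be taken Lipschitz. We keep the values of $U$ on the $j$-simplices of $\partial\mM\times\{1\}$, and conclude by (F3).

Conversely, assume $\Ext(\mM,\mN)$. Then $\Ext(\mC,\mN)$ holds by restriction, so that $\pi_{j-1}(\mN)$ is trivial if $j>r$. Let $f$ be as in the statement. After a homotopy, and an extension if $j>r$, we may assume that $f$ is Lipschitz and defined on the skeleton of $\partial\mM$ of dimension $\max(j,\lfloor r\rfloor)$. Its homogeneous extension $u$ belongs to $W^{1,r}\cap W^{1,q}$, hence to $W^{1-1/p,p}$, and is Lipschitz near this skeleton.

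Let $U\in W^{1,q}(\mM,\mN)$ have trace $u$. Attach an exterior collar to $\mM$, on which we set $U(x,t)=u(x)$. Embed $\mM$ in the enlarged manifold so that $\partial\mM$ goes to the middle of that collar. For a generic small perturbation $\Xi$ of this embedding, $U\circ\Xi$ is of class $W^{1,q}$ on each simplex of $\mM^j$, with matching traces \cite[Section 3]{HaL}. It is continuous on $\mM^{j-1}$, and this restriction has a continuous extension to $\mM^j$ by (F1). On $(\partial\mM)^{j-1}$ it is uniformly close to $f$, hence homotopic to $f$. The homotopy extension property completes the proof. \qed

\end{document}
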